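\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sect}[1]{\vskip20pt\stepcounter{section}%
\centerline{\bf \S\;\thesection\ \ #1}\nobreak\vskip15pt}
\newcommand{\subs}[2]{\bigskip\noindent{\bf - #1 - #2}\par\nobreak\medskip}
\def\KM{\mathbb{K}}
\def\QM{\mathbb{Q}}
\def\ZM{\mathbb{Z}}
\def\TC{\mathcal{T}}
\def\CC{\mathcal{C}}
\def\g{\mathfrak{g}}
\def\f{\mathfrak{f}}
\def\tf{\mathfrak{t}}
\def\cf{\mathfrak{c}}
\def\kf{\mathfrak{k}}
\def\lf{\mathfrak{l}}
\def\pf{\mathfrak{p}}
\def\grt{\mathfrak{grt}_1}
\def\dmr{\mathfrak{dmr}_0}
\def\wh{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

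\begin{document}
\title{Braids which determine an associator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two associators are twist-equivalent as soon as they assign conjugate monodromies to one pseudo-Anosov pure braid on three strands. For any number of strands, we show that the coefficients of the monodromy of a single pure braid span all regular functions on the scheme of Lie associators, unless this braid is a product of the full twists attached to the bracketing. The proofs rest on freeness theorems for the actions of the Grothendieck--Teichm\"uller and double shuffle Lie algebras. We also prove a related statement on the homology of the double shuffle Lie algebra.
\end{abstract}

\setcounter{section}{-1}
\sect{Introduction}

In \cite{EH}, Enriquez and Halbout proved that each twist class of associators contains exactly one Lie associator. By \cite{Dr}, Lie associators form a torsor under the Grothendieck--Teichm\"uller group, whose Lie algebra $\grt$ is now known to be free on generators of degrees $3,5,7,\dots$ (\cite{Br,OA}; see also \cite{Wi}). So a twist class depends on infinitely many parameters.

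An associator $\Phi$ gives a monodromy invariant $Z_\Phi$ of braids and tangles, and one may ask how many of these parameters a given value of $Z_\Phi$ retains. The whole morphism $Z_\Phi$, on three strands, determines a Lie associator. On the other hand, its values on links do not depend on $\Phi$ (\cite{LM1}). The action of the Grothendieck--Teichm\"uller group on string links was studied in \cite{Fu2}, and Kodani and Nozaki found string links with two components whose invariants do depend on $\Phi$ (\cite{KN}).

\smallskip

In this paper, we prove that one braid retains all the parameters, apart from obvious exceptions (see Section 1 for the statements). A twist conjugates $Z_\Phi$, so the invariant attached to a braid $\beta$ and a twist class is the conjugacy class of $Z_\Phi(\beta)$. If $\beta$ is a pseudo-Anosov pure braid on three strands, we show that this conjugacy class is a complete invariant of the twist class. The reason is that a nontrivial element of the prounipotent Grothendieck--Teichm\"uller group itself behaves like a pseudo-Anosov map: it fixes no conjugacy class other than the peripheral ones.

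For $n$ strands and a fixed bracketing, we determine the structure of the algebra of infinitesimal braids as a $\grt$-module: it is the sum of a polynomial algebra, with trivial action, and of a free module. It follows that every multiple zeta value occurs in the Knizhnik--Zamolodchikov monodromy of every pure braid outside an abelian subgroup of rank $n-1$. We also count the weight systems whose braid invariants are independent of the associator.

\smallskip

Let us indicate the origin of the method. Yasuda proved that symmetric multiple zeta values span all multiple zeta values (\cite{Ya}). These numbers satisfy the harmonic relations and are related to the coefficients of $\Phi^{-1}y\Phi$ (\cite{Ja}). From our point of view, his theorem concerns the orbit of the single vector $y$. We use Racinet's coderivations (\cite{Ra}) and an argument of Milnor and Moore (\cite{MM}) to treat the whole module. This part of the proof works for the double shuffle Lie algebra $\dmr$, which contains $\grt$ (\cite{Fu1}).

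We do not prove the conjecture that $\dmr=\grt$, nor that $\dmr$ is a free Lie algebra. Our last result only shows that the second question is equivalent to the freeness of one explicit module, closely related to those treated here. We also leave open the statement on conjugacy classes for general pseudo-Anosov braids with more than three strands.

\sect{Outline of results}

The base field $\KM$ has characteristic $0$. Graded spaces have finite-dimensional components, in degrees $\geq0$. A hat denotes the degree completion and $V^\vee$ is the graded dual of $V$.

Let $\tf_n$ be the Lie algebra generated by elements $t^{ij}=t^{ji}$ of degree $1$ ($1\le i\neq j\le n$), subject to $[t^{ij}+t^{ik},t^{jk}]=[t^{ij},t^{kl}]=0$ for distinct indices. Set $\TC_n=U(\tf_n)$. By an {\it associator} we mean a solution $\Phi\in\wh\TC_3$, with constant term $1$, of the pentagon and hexagon equations for $R=e^{t^{12}/2}$. It is {\it Lie} if $\log\Phi\in\wh\tf_3$. Its twist by a series $F\in\wh\TC_2$ with constant term $1$ is $F^{2,3}F^{1,23}\Phi(F^{1,2}F^{12,3})^{-1}$.

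Let $PB_n$ be the pure braid group, with its standard generators $a_{ij}$. The group $PB_3$ is the product of the free group on $a_{12},a_{23}$ and of its center, generated by the full twist $\theta$. The monodromy $Z_\Phi:PB_3\to\wh\TC_3^\times$ is given by
\begin{equation}\label{Z3}
a_{12}\mapsto e^{t^{12}},\qquad a_{23}\mapsto\Phi^{-1}e^{t^{23}}\Phi,\qquad\theta\mapsto e^{t^{12}+t^{13}+t^{23}}.
\end{equation}
A braid of $PB_3$ is {\it pseudo-Anosov} if its image under
\begin{equation}\label{SL2}
a_{12}\mapsto\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
a_{23}\mapsto\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad\theta\mapsto-1
\end{equation}
has trace different from $\pm2$. Any other braid is, up to the center, conjugate to a power of some $a_{ij}$, and the conjugacy class of its monodromy is independent of $\Phi$.

\begin{theorem}\label{th:twist}
Let $\beta\in PB_3$ be pseudo-Anosov. Two associators $\Phi,\Phi'$ are twist-equivalent if and only if $Z_\Phi(\beta)$ and $Z_{\Phi'}(\beta)$ are conjugate in $\wh\TC_3^\times$.
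\end{theorem}

Let $\f$ be the free Lie algebra on $x,y$, and $A=U(\f)$. For $\psi\in\f$, let $D_\psi$ be the derivation of $A$ such that
$$D_\psi(x)=0,\qquad D_\psi(y)=[y,\psi].$$
Then $[D_\psi,D_{\psi'}]=D_{\{\psi,\psi'\}}$, where $\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi+[\psi,\psi']$. We denote by $\grt$ the space of $\psi\in\f$ satisfying $\psi(y,x)=-\psi(x,y)$ and the linearized hexagon and pentagon equations. It is a graded Lie algebra for $\{\,,\}$, concentrated in degrees $\geq3$. By \cite{Dr}, Proposition 5.7, its elements satisfy
\begin{equation}\label{special}
[y,\psi(x,y)]=[x+y,\psi(x,-x-y)].
\end{equation}
Theorem \ref{th:twist} is a consequence of:

\begin{theorem}\label{th:conj}
Let $\psi$ be a nonzero element of $\wh{\mathfrak{grt}}_1$, and $\ell\in\wh\f$. If $e^{D_\psi}(\ell)$ is conjugate to $\ell$ by a unit of $\wh A$, then $\ell$ is conjugate under $\exp(\wh\f)$ to a multiple of $x$, of $y$, or of $x+y$.
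\end{theorem}

If $\g$ is a positively graded Lie algebra, we call a graded $\g$-module {\it free} if it has a homogeneous basis over $U(\g)$. Let $J$ be the two-sided ideal of $A$ generated by $y$, and $\f'=\f\cap J$. So $A=\KM[x]\oplus J$ and $\f=\KM x\oplus\f'$. The definition of $\dmr$ is recalled in Section 3.

\begin{theorem}\label{th:free3}
Let $\g$ be a graded Lie subalgebra of $\grt$ or of $\dmr$, acting by the derivations $D_\psi$. Then $J$, $\f'$ and $\f'/[x,\f']$ are free $\g$-modules.
\end{theorem}

Let now $P$ be a bracketing of $1,\dots,n$, viewed as a binary rooted tree. It determines an action $\psi\mapsto D^P_\psi$ of $\grt$ on $\tf_n$ by derivations and, for each Lie associator, a morphism $Z_\Phi^P:PB_n\to\exp(\wh\tf_n)$ (see Section 5). A {\it block} of $P$ is the set of leaves descending from one of its $n-1$ inner vertices. For a block $I$, set $t_I=\sum_{i<j\in I}t^{ij}$, and let $\theta_I$ be the full twist of the strands in $I$. The $t_I$ form a basis of an abelian subalgebra $\cf_P\subset\tf_n$, on which $\grt$ acts by zero. We set $\CC_P=U(\cf_P)$.

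\begin{theorem}\label{th:freen}
The $\grt$-module $\tf_n$ is the direct sum of $\cf_P$ and a free module. The $\grt$-module $\TC_n$ is the direct sum of $\CC_P$ and a free module.
\end{theorem}

Let $\Theta_P\simeq\ZM^{n-1}$ be the group generated by the $\theta_I$. We have $Z^P_\Phi(\theta_I)=e^{t_I}$, so the restriction of $Z_\Phi^P$ to $\Theta_P$ is independent of $\Phi$.

\begin{theorem}\label{th:span}
Let $\beta\in PB_n$, $\beta\notin\Theta_P$.
\begin{description}
\item[1)] Every regular function on the scheme of Lie associators has the form $\Phi\mapsto w(Z^P_\Phi(\beta))$ for some $w\in\TC_n^\vee$. In particular, $Z^P_\Phi(\beta)$ determines $\Phi$.
\item[2)] Let $\Phi_{KZ}$ be the Knizhnik--Zamolodchikov associator. For each multiple zeta value $\zeta$ of weight $k$, there is a rational $w\in\TC_n^\vee$ such that $w(Z^P_{\Phi_{KZ}}(\beta))=\zeta/(2\pi i)^k$.
\end{description}
\end{theorem}

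Say that $w\in\TC_n^\vee$ is {\it absolute} if the function $w\circ Z_\Phi^P$ on $PB_n$ is the same for all Lie associators. The next result is the only one in which we use the freeness of the Lie algebra $\grt$.

\begin{theorem}\label{th:count}
The absolute forms are a graded subspace of $\TC_n^\vee$. The generating series of its codimensions is
$$\frac{q^3}{1-q^2}\left(\prod_{k=1}^{n-1}\frac1{1-kq}-\frac1{(1-q)^{n-1}}\right).$$
For $n\geq3$, its relative codimension in degree $d$ tends to $\frac1{n(n-1)(n-2)}$ as $d\to\infty$.
\end{theorem}

Finally, let $\pf$ be the Lie algebra of primitive elements for the harmonic coproduct. In Section 6, we describe an action of $\dmr$ on $\pf$ and prove:

\begin{theorem}\label{th:hom}
Let $\g$ be a graded Lie subalgebra of $\dmr$, and $U(\g)_+$ the augmentation ideal of $U(\g)$. After raising its degrees by $1$, the $\g$-module $\pf$ is the direct sum of $U(\g)_+$ and a free module. Hence
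$$H_j(\g,\pf)_d\simeq H_{j+1}(\g,\KM)_{d+1}\qquad(j\geq1),$$
and $\g$ is a free Lie algebra if and only if $\pf$ is a free $\g$-module.
\end{theorem}

\sect{Free modules}

In this section, $\g$ is a positively graded Lie algebra and all modules are graded.

\begin{lemma}\label{lem:free}
\mbox{}
\begin{description}
\item[1)] A direct summand of a free module is free. A module with a decreasing filtration, finite in each degree, whose successive quotients are free, is free.
\item[2)] If $M$ is free, so is $M\otimes N$ for any module $N$. So are, for $k\geq1$, the symmetric power $S^k(M)$ and the $k$-th component of the free Lie algebra on $M$.
\item[3)] If $M$ is free, and $u\in\wh{U(\g)}$, $m\in\wh M$ are nonzero, then $um\neq0$.
\end{description}
\end{lemma}

\begin{proof}
A module $M$ is free if and only if $H_1(\g,M)=0$, and the degree $d$ part of this space only involves the components of $M$ of degree $\leq d$. This gives 1). The map $u\otimes v\mapsto\sum u^{(1)}\otimes u^{(2)}v$ is an isomorphism from the free module on the vector space $N$ to the tensor product of the modules $U(\g)$ and $N$. This gives the first part of 2), and the other modules in 2) are direct summands of $M^{\otimes k}$. For 3), consider the lowest components of $u$ and $m$, and use that $U(\g)$ has no zero divisors.
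\end{proof}

The next lemma is a special case of \cite{MM}, Theorem 4.4. We recall the argument.

\begin{lemma}\label{lem:MM}
Let $\g$ act by coderivations on a connected graded coalgebra $(C,\Delta)$. If the map $\psi\mapsto\psi\cdot1$ is injective on $\g$, then $C$ is free.
\end{lemma}

\begin{proof}
The map $u\mapsto u\cdot1$ is a coalgebra morphism $U(\g)\to C$. It is injective on primitive elements, hence injective. Let $E$ be a graded complement of $\g C$ in $C$, and $p:C\to E$ the projection along $\g C$. The action map $U(\g)\otimes E\to C$ is onto, and
$$(\mathrm{id}\otimes p)\Delta(u\cdot e)=\sum u\cdot e^{(1)}\otimes p(e^{(2)}).$$
Consider a nonzero tensor $\sum u_\alpha\otimes e_\alpha$, where the $e_\alpha$ are homogeneous and independent and the $u_\alpha$ are nonzero. Let $d$ be the largest degree of an $e_\alpha$. The component of $(\mathrm{id}\otimes p)\Delta(\sum u_\alpha\cdot e_\alpha)$ in $C\otimes E_d$ is $\sum_{\deg e_\alpha=d}(u_\alpha\cdot1)\otimes e_\alpha\neq0$. So the action map is injective.
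\end{proof}

\sect{Proof of Theorem \ref{th:free3}}

We recall the facts we need about $\dmr$ in (a). In (b), we show that a quotient of $J$ is a coalgebra to which Lemma \ref{lem:MM} applies, and we conclude in (c).

\subs{a}{The double shuffle Lie algebra}

For $a\in A$ without constant term, write
$$a=x\,L_x(a)+y\,L_y(a)=R_x(a)\,x+R_y(a)\,y,$$
and set $L=L_x+L_y$, $R=R_x+R_y$. In degrees $\geq2$, the operators $L_x,L_y$ commute with $R_x,R_y$. We write $(a|m)$ for the coefficient of the word $m$ in $a$.

The subalgebra $W=\KM\oplus Ay$ is free on the elements $y_k=x^{k-1}y$, $k\geq1$. Let $\pi:A\to W$ be the projection along $Ax$. The harmonic coproduct is the algebra morphism $\Delta_*:W\to W\otimes W$ given by $\Delta_*(y_k)=\sum_{i+j=k}y_i\otimes y_j$, where $y_0=1$. For $\psi\in\f$ of degree $N\geq3$, set
$$c_\psi=\frac{(-1)^{N-1}}N(\psi|x^{N-1}y),\qquad\psi_*=\pi(\psi)+c_\psi y^N.$$
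Then $\dmr$ is the span of those $\psi$ for which $\psi_*$ is primitive for $\Delta_*$. We use three known results.
\begin{description}
\item[(A)] $\dmr$ is a Lie algebra for $\{\,,\}$. If $\psi\in\dmr$ has degree $N$, then
$$s_\psi:w\mapsto\pi(D_\psi w+\psi w)+c_\psi y^Nw$$
is a coderivation of $(W,\Delta_*)$ (\cite{Ra}; see also \cite{EF1}).
\item[(B)] The substitution $y\mapsto-y$ maps $\grt$ into $\dmr$ (\cite{Fu1}).
\item[(C)] Set $z=x-y$. If $\psi\in\dmr$ has degree $N$, there is a unique $\chi_\psi\in\f$ of degree $N$ with $D_\psi(z)=[z,\chi_\psi]$ (\cite{EF2}; see \cite{Re} for a short proof and for the contributions of Ecalle, Schneps and Kawamura).
\end{description}
The references for (C) use the opposite sign for $y$. For the image of $\grt$, (C) follows from (\ref{special}). Since $y\mapsto-y$ intertwines the derivations $D_\psi$, it suffices by (B) to prove Theorem \ref{th:free3} for $\g\subset\dmr$.

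\begin{lemma}\label{lem:ends}
Let $\psi\in\dmr$ have degree $N$.
\begin{description}
\item[1)] $L(\psi)=R(\psi)$ and $L(\chi_\psi)=R_x(\psi)$.
\item[2)] If $N$ is even, then $c_\psi=0$.
\item[3)] If $L_y(\psi)=R_y(\psi)$, then $\psi=0$.
\end{description}
\end{lemma}

\begin{proof}
By (C), $\psi y-y\psi=z\chi_\psi-\chi_\psi z$. We have $L(zA)=R(Az)=0$. Applying $LR$ and $LR_x$ to this identity gives 1).

The coefficient of $x^{N-1}$ in $L(\psi)=R(\psi)$ gives $(\psi|yx^{N-1})=(\psi|x^{N-1}y)$. Reversal of words multiplies a Lie element of degree $N$ by $(-1)^{N-1}$, whence 2).

Under the hypothesis of 3), we also have $L_x(\psi)=R_x(\psi)$, by 1). So $\psi$ is invariant under cyclic rotation of words. The sum of the $N$ rotations vanishes on commutators, so $N\psi=0$.
\end{proof}

\subs{b}{Words beginning and ending with $y$}

Since $D_\psi(x)=0$, the space $X=J/(xJ+Jx)$ is a $\g$-module. It has a basis formed by the words which begin and end with $y$, including $y$ itself. So $w\mapsto yw$ is a linear isomorphism $W\to X$. Let $\sigma_\psi$ be the operator on $W$ corresponding to $D_\psi$. Let $\rho$ be the anti-automorphism of $W$ fixing each $y_k$.

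\begin{proposition}\label{prop:X}
For $\psi\in\dmr$ of degree $N$ and $w\in W$, we have
\begin{equation}\label{sigma}
\sigma_\psi(w)=s_\psi(w)+(-1)^N\rho(\psi_*)\,w.
\end{equation}
The $\g$-module $X$ is free.
\end{proposition}

\begin{proof}
We have $D_\psi(yw)=y(\psi w+D_\psi w)-\psi yw$. In $X$, we have $ya=y\pi(a)$ for $a\in A$, and $\psi yw=yL_y(\psi)yw$. Therefore
\begin{equation}\label{sigma0}
\sigma_\psi(w)=\pi(D_\psi w+\psi w)-L_y(\psi)y\,w.
\end{equation}
If $m$ is a word and $\bar m$ its reverse, then $\rho(my)=\bar my$. As $\pi(\psi)=R_y(\psi)y$ and $\bar\psi=(-1)^{N-1}\psi$, we get
$$L_y(\psi)y=(-1)^{N-1}\rho(\pi(\psi))=(-1)^{N-1}\rho(\psi_*)-c_\psi y^N,$$
where the last equality uses Lemma \ref{lem:ends}, 2). This proves (\ref{sigma}).

The maps $\Delta_*\circ\rho$ and $(\rho\otimes\rho)\circ\Delta_*$ are algebra anti-morphisms which agree on the $y_k$, so they are equal. Hence $\rho(\psi_*)$ is primitive, and multiplication by it is a coderivation. By (A) and (\ref{sigma}), $\sigma_\psi$ is a coderivation of $W$. By (\ref{sigma0}),
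$$\sigma_\psi(1)=(R_y(\psi)-L_y(\psi))\,y,$$
which is nonzero if $\psi\neq0$, by Lemma \ref{lem:ends}, 3). So Lemma \ref{lem:MM} applies.
\end{proof}

For example, if $\psi=[x,[x,y]]+[[x,y],y]$, then $\psi_*=y_3+y_2y_1-2y_1y_2+\frac13y_1^3$ and $\sigma_\psi(1)=3[y_2,y_1]$.

\subs{c}{End of the proof}

The spaces $J_m=\sum_{a+b=m}x^aJx^b$ form a decreasing filtration of $J$ by submodules. Up to a shift of degrees, $J_m/J_{m+1}$ is a sum of $m+1$ copies of $X$, indexed by the pairs $(a,b)$. The quotient $J/[x,J]$ has a basis formed by the elements $x^myw$, where $m\geq0$ and $w$ is a word of $W$. So the successive quotients of the induced filtration of $J/[x,J]$ are shifts of $X$. By Lemma \ref{lem:free}, $J$ and $J/[x,J]$ are free.

The symmetrization $S(\f)\simeq A$ gives a projection $e:A\to\f$, which commutes with all derivations of $\f$. Composing with $\f\to\f/\KM x=\f'$ and restricting to $J$, we obtain a retraction $J\to\f'$ commuting with $\g$ and with $\ad x$. So $\f'$ is a direct summand of $J$, and $\f'/[x,\f']$ is a direct summand of $J/[x,J]$. Both are therefore free. \qed

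\sect{Conjugacy classes}

We first treat a homogeneous form of Theorem \ref{th:conj} in (a). We then prove Theorem \ref{th:conj} in (b) and Theorem \ref{th:twist} in (c).

\subs{a}{The homogeneous case}

\begin{lemma}\label{lem:homog}
Let $\psi\in\grt$ and $\ell\in\f$ be homogeneous and nonzero. If $D_\psi(\ell)=[u,\ell]$ for some $u\in\f$, then $\ell$ is a multiple of $x$, of $y$, or of $x+y$.
\end{lemma}

\begin{proof}
{\it Assume that $\ell$ has degree $1$} and is not such a multiple. Then $D_\psi(\ell)$ is a nonzero multiple of $k=[y,\psi]$. With (\ref{special}), we get $k\in[v,\f]$ for the three pairwise non-proportional vectors $v=y,\ x+y,\ \ell$. For a linear form $\lambda$ on $\KM x\oplus\KM y$, set $L_\lambda=\lambda(x)L_x+\lambda(y)L_y$, and define $R_\lambda$ likewise. If $\lambda(v)=0$, then $L_\lambda R_\lambda$ vanishes on $[v,\f]$. So the quadratic map $\lambda\mapsto L_\lambda R_\lambda(k)$ vanishes on three lines, hence everywhere. In particular,
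$$R_y(\psi)-L_y(\psi)=L_yR_y(k)=0.$$
This contradicts Lemma \ref{lem:ends}, 3), applied to $\psi(x,-y)$.

\smallskip

{\it Assume that $\ell$ has degree $\geq2$.} We may take $u$ homogeneous of the same degree as $\psi$. Then $\ell,\psi,u$ lie in $\f'$, which is the free Lie algebra on the letters $\eta_j=(\ad x)^j(y)$, $j\geq0$. We call {\it length} the degree in $y$. Let $\ell_0$ and $\psi_0$ be the components of least length of $\ell$ and $\psi$, and let $p$ and $q$ be their lengths.

Two commuting elements of a free Lie algebra are proportional. So, after subtracting a multiple of $\ell$ from $u$ if necessary, either $u=0$, or the component of least length of $u$ does not commute with $\ell_0$. Then $u$ has no component of length $<q$, and its component $u_0$ of length $q$ satisfies
\begin{equation}\label{lowest}
D_{\psi_0}(\ell_0)=[u_0,\ell_0].
\end{equation}

Let $m$ and $m'$ be the largest indices of the letters occurring in $\ell_0$ and in $\psi_0$. Both are $\geq1$. Set $M=m+m'$. A Lie polynomial in $\eta_0,\dots,\eta_M$ which is linear in $\eta_M$ can be written uniquely as $b\cdot\eta_M$, where $b\in B=\KM\langle\eta_0,\dots,\eta_{M-1}\rangle$ and the dot denotes the adjoint action.

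Let $\alpha\cdot\eta_M$ be the image of $\ell_0$ under the derivation which takes $\eta_m$ to $\eta_M$ and the other letters to $0$. Define $\gamma\cdot\eta_M$ in the same way from $\psi_0$ and $\eta_{m'}$. As $\KM$ has characteristic $0$, $\alpha$ and $\gamma$ are nonzero. We have
$$D_{\psi_0}(\eta_j)=\sum_{i=0}^j\binom ji[\eta_{j-i},(\ad x)^i(\psi_0)],$$
and $\ad x$ is the derivation $\eta_r\mapsto\eta_{r+1}$. For $j\leq m$, no letter of index $>M$ occurs in this sum, and $\eta_M$ occurs only if $i=j=m$. The part of $D_{\psi_0}(\eta_m)$ containing $\eta_M$ is $\eta_0\gamma\cdot\eta_M$.

Now take in (\ref{lowest}) the part which is linear in $\eta_M$ and contains no letter of higher index. If $\nu\cdot\eta_M$ is the corresponding part of $u_0$, we obtain
$$(\alpha\eta_0)\,\gamma=-\ell_0\,\nu\quad\hbox{in }B.$$
The left side is nonzero, and $\alpha\eta_0$ and $\ell_0$ both have length $p$. So these two elements are proportional. This is impossible, since $\deg(\alpha\eta_0)=\deg(\ell_0)-m$.
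\end{proof}

\subs{b}{Proof of Theorem \ref{th:conj}}

We may assume that $\ell\neq0$, and that $e^{D_\psi}(\ell)=c\ell c^{-1}$ where $c$ has constant term $1$. By the Campbell--Hausdorff formula, the logarithm of $\Ad(c^{-1})\circ e^{D_\psi}$ has the form $D_\psi-\ad u$, with $u\in\wh A$. So
\begin{equation}\label{inner}
D_\psi(\ell)=[u,\ell].
\end{equation}
Applying the projection $e$ of Section 3, which commutes with $\ad\ell$, we may assume $u\in\wh\f$. The existence of such a $u$ is preserved if $\ell$ is conjugated by an element of $\exp(\wh\f)$.

Let $\ell_0$ and $\psi_0$ now denote the components of lowest degree of $\ell$ and $\psi$, and set $N=\deg\psi_0$. Subtracting a multiple of $\ell$ from $u$, we can arrange that
\begin{equation}\label{norm}
u=0,\hbox{ or the lowest component of $u$ does not commute with }\ell_0.
\end{equation}
Then (\ref{inner}) shows that $u$ has no component of degree $<N$, and that $D_{\psi_0}(\ell_0)\in[\f,\ell_0]$. By Lemma \ref{lem:homog}, $\ell_0$ is a multiple of $x$, $y$ or $x+y$.

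The exchange of $x$ and $y$ conjugates $D_\psi$ into $D_\psi+\ad\psi$. The exchange of $y$ and $-x-y$ commutes with $D_\psi$, by (\ref{special}). So the problem is invariant under the permutations of $x,y,-x-y$, and we may assume that $\ell_0=\lambda x$, $\lambda\neq0$.

Let $E$ be a graded complement of $[x,\f]$ in $[\f,\f]$. By successive conjugations, we bring $\ell$ to the form $\lambda x+\ell'$ with $\ell'\in\wh E$, and we again choose $u$ satisfying (\ref{inner}) and (\ref{norm}). Suppose that $\ell'\neq0$, and let $\ell'_0$ be its lowest component, of degree $d$. The left side of (\ref{inner}) is $D_{\psi_0}(\ell'_0)$ plus terms of degree $>N+d$. By (\ref{norm}), $u$ has no component of degree $<N+d-1$. Hence
$$D_{\psi_0}(\ell'_0)\in[x,\f]=[x,\f'].$$
So $\psi_0$ kills a nonzero element of $\f'/[x,\f']$. This contradicts Theorem \ref{th:free3}. Therefore $\ell'=0$. \qed

\subs{c}{Proof of Theorem \ref{th:twist}}

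In $\wh\TC_3$, $F^{1,2}F^{12,3}$ commutes with $t^{12}$ and $F^{2,3}F^{1,23}$ commutes with $t^{23}$. By (\ref{Z3}), twisting $\Phi$ by $F$ conjugates $Z_\Phi$ by $F^{1,2}F^{12,3}$. This proves one implication. Together with \cite{EH}, Theorem 7.1, it reduces the other one to the case where $\Phi$ and $\Phi'$ are Lie.

Suppose then that $\Phi\neq\Phi'$ are Lie and that the two monodromies of $\beta$ are conjugate. Identify $\wh\TC_3/(t^{12}+t^{13}+t^{23})$ with $\wh A$, by $x=t^{12}$, $y=t^{23}$, and let $\bar Z_\Phi$ be the resulting morphism $PB_3\to\exp(\wh\f)$. By \cite{Dr}, Section 5, we have $\bar Z_{\Phi'}=e^{D_\psi}\circ\bar Z_\Phi$ for a nonzero $\psi\in\wh{\mathfrak{grt}}_1$. By Theorem \ref{th:conj}, $\log\bar Z_\Phi(\beta)$ is conjugate to $\lambda x$, $\lambda y$ or $\lambda(x+y)$. Its linear part has integral coefficients, so $\lambda\in\ZM$.

Modulo the center, $a_{13}^{-1}$ is conjugate to $a_{12}a_{23}$, and $Z_\Phi(a_{13})$ is conjugate to $e^{t^{13}}$. So $\bar Z_\Phi(a_{12}a_{23})$ is conjugate to $e^{x+y}$. Write $\beta=\theta^kw$, where $w$ is a word in $a_{12}^{\pm1},a_{23}^{\pm1}$. We have shown that $\bar Z_\Phi(w)$ is conjugate to $\bar Z_\Phi(b^\lambda)$, where $b$ is one of the words $a_{12}$, $a_{23}$, $a_{12}a_{23}$.

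The logarithms of $\bar Z_\Phi(a_{12})$ and $\bar Z_\Phi(a_{23})$ are free topological generators of $\wh A$. So any pair $(g,g')$ of elements of $1+hM_2(\KM[[h]])$ is the image of $(\bar Z_\Phi(a_{12}),\bar Z_\Phi(a_{23}))$ under an algebra morphism $\wh A\to M_2(\KM[[h]])$. For such pairs, we get
$$\tr w(g,g')=\tr\big(b(g,g')^\lambda\big).$$
Both sides are regular functions on the irreducible variety $GL_2\times GL_2$, with the same Taylor series at the identity. So they coincide. At the pair of matrices (\ref{SL2}), the right side equals $\pm2$. Hence $\beta$ is not pseudo-Anosov, a contradiction. \qed

\begin{remark}
The morphisms $Z_\Phi^P$ are compatible with erasing strands. So the conjugacy class of $Z^P_\Phi(\beta)$, for $\beta\in PB_n$, determines the Lie associator $\Phi$ whenever three of the strands of $\beta$ form a pseudo-Anosov braid.
\end{remark}

\sect{Braids on $n$ strands}

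\subs{a}{Trees and the action of $\grt$}

We allow the indices of $\tf_n$ to run over any finite set $S$, and write $\tf_S$. Trees are binary and rooted, with set of leaves $S$; their planar structure plays no role until (c). A {\it cherry} is a block with two elements. For $k\in S$, let $P-k$ be the tree obtained by erasing the leaf $k$. Let $\epsilon_k:\tf_S\to\tf_{S-k}$ be the morphism which kills the $t^{ak}$ and preserves the other generators. Its kernel is the free Lie algebra on the $t^{ak}$, $a\neq k$.

We recall the action of $\grt$ on parenthesized chord diagrams (\cite{Dr}, Section 5, and \cite{BN}). To $\psi\in\grt$ and two trees $P,Q$ is attached an element $\psi_{P,Q}\in\tf_S$. These elements are determined by the following rules: $\psi_{P,Q}+\psi_{Q,Q'}=\psi_{P,Q'}$, and
$$\psi_{P,Q}=\psi\Big(\sum_{a\in I,\,b\in I'}t^{ab},\sum_{b\in I',\,c\in I''}t^{bc}\Big)$$
if $Q$ is obtained from $P$ by replacing a subtree $((I\,I')\,I'')$ by $(I\,(I'\,I''))$. The action attached to $P$ is given by
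$$D_\psi^P(t^{ab})=[t^{ab},\psi_{P,Q}],$$
where $Q$ is any tree having the cherry $\{a,b\}$. It kills $\cf_P$, and
$$\epsilon_k(\psi_{P,Q})=\psi_{P-k,Q-k},\qquad\epsilon_k\circ D^P_\psi=D_\psi^{P-k}\circ\epsilon_k.$$

\subs{b}{Proof of Theorem \ref{th:freen}}

\begin{proposition}\label{prop:fibre}
If $\{i,j\}$ is a cherry of $P$, then $\Ker(\epsilon_j)/\KM t^{ij}$ is a free $\grt$-module for the action $D^P$.
\end{proposition}

\begin{proof}
We use induction on $n=|S|$. For $n=2$, the module is zero. For $n=3$ and $P=((ij)k)$, $\Ker(\epsilon_j)$ is free on $x=t^{ij}$, $y=t^{jk}$, and $D^P_\psi$ restricts to $D_\psi$. So the statement is contained in Theorem \ref{th:free3}.

Let $n\geq4$, and choose two leaves $k,l$ other than $i,j$. Let $P_0$ be the tree induced by $P$ on $\{i,k,l\}$. Exchanging $k$ and $l$ if necessary, we assume that $\{i,k\}$ is not the cherry of $P_0$.

Let $\lf\subset\tf_{S-k}$ be the free Lie algebra on the $t^{aj}$, $a\neq j,k$, with the action $D^{P-k}$. Set $\kf=\Ker(\epsilon_j)\cap\Ker(\epsilon_k)$. The map $\epsilon_k$ gives an exact sequence of modules
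$$0\to\kf\to\Ker(\epsilon_j)/\KM t^{ij}\to\lf/\KM t^{ij}\to0,$$
whose last term is free by induction. So we must show that the module $\kf$ is free. By Lazard elimination, $\kf$ is a free Lie algebra, and $\kf/[\kf,\kf]$ is the free $U(\lf)$-module generated by the class $\tau$ of $t^{jk}$. The quotients of the lower central series of $\kf$ are the components of the free Lie algebra on $\kf/[\kf,\kf]$. By Lemma \ref{lem:free}, it suffices to show that $\kf/[\kf,\kf]$ is a free $\grt$-module.

Let $Q$ be obtained from $P-k$ by replacing the leaf $j$ by the cherry $\{j,k\}$. Set $u=\psi_{P,Q}$ and $v=\epsilon_j(u)\in\tf_{S-j}$. We have $Q-k=P-k$, so $\epsilon_k(u)=0$. Let $\tilde v\in\tf_S$ be the image of $v$ under the doubling morphism, which takes $t^{ak}$ to $t^{aj}+t^{ak}$ and preserves the other generators. Then $\tilde v$ commutes with $t^{jk}$, and $\epsilon_j(\tilde v)=v$. Moreover, $v'=\epsilon_k(\tilde v)$ is obtained from $v$ by renaming $k$ as $j$.

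So $\tilde v-u$ lies in $\Ker(\epsilon_j)$, its image in $\lf$ is $v'$, and
$$D^P_\psi(t^{jk})=[t^{jk},u]=[\tilde v-u,t^{jk}].$$
Therefore the action on $\kf/[\kf,\kf]$ is
$$\psi\cdot(a\tau)=\big(D_\psi^{P-k}(a)+av'\big)\tau,\qquad a\in U(\lf).$$
This is an action by coderivations of $U(\lf)$, which takes $1$ to $v'$.

It remains to see that $v\neq0$ if $\psi\neq0$. Erasing all leaves except $i,k,l$ takes $v$ to $\psi_{P_0,Q_0}$, where $Q_0=((ik)l)$. Since $P_0\neq Q_0$, this element is $\psi$ evaluated on two distinct generators of $\tf_{\{i,k,l\}}$. These generate a free Lie algebra, so it is nonzero. We conclude by Lemma \ref{lem:MM}.
\end{proof}

Choose a cherry $\{i,j\}$ of $P$. The map $\epsilon_j$ takes $\cf_P$ onto $\cf_{P-j}$, with kernel $\KM t^{ij}$. So we have an exact sequence
$$0\to\Ker(\epsilon_j)/\KM t^{ij}\to\tf_S/\cf_P\to\tf_{S-j}/\cf_{P-j}\to0.$$
By Proposition \ref{prop:fibre} and induction, $\tf_S/\cf_P$ is free. Hence $\tf_S=\cf_P\oplus M$, with $M$ free. Symmetrization then gives an isomorphism of modules
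$$U(\tf_S)\simeq\CC_P\oplus\bigoplus_{r\geq1}S(\cf_P)\otimes S^r(M),$$
and the second summand is free by Lemma \ref{lem:free}, 2). \qed

\subs{c}{Proofs of Theorems \ref{th:span} and \ref{th:count}}

We use the following standard facts. There is a rational Lie associator $\Phi_0$, and an isomorphism of $\QM$-schemes $\psi\mapsto\Phi_\psi$ from $\wh{\mathfrak{grt}}_1$ to the scheme of Lie associators, such that
\begin{equation}\label{torsor}
Z^P_{\Phi_\psi}=e^{D^P_\psi}\circ Z^P_{\Phi_0}
\end{equation}
(\cite{Dr,BN}). The morphism $Z^P_{\Phi_0}$ takes $a_{ij}$ to $1+t^{ij}+\cdots$, so its image spans a dense subspace of $\wh\TC_n$. It is a Malcev completion map, and it is injective (\cite{Ko,FR}). Set $U=U(\grt)$. The regular functions on $\wh{\mathfrak{grt}}_1$ are the functions $\psi\mapsto f(e^\psi)$, $f\in U^\vee$.

\medskip

\noindent{\sc Proof of Theorem \ref{th:span}.}
Set $g=Z^P_{\Phi_0}(\beta)$. We claim that $g\notin\wh\CC_P$. Otherwise $\log g$ is a primitive element of $\wh\CC_P$, so $\log g=\sum_I\lambda_It_I$. The coefficient $\sum_{I\ni i,j}\lambda_I$ of each $t^{ij}$ in $\log g$ is an integer. Descending from the root of $P$, we find that all the $\lambda_I$ are integers. By injectivity, $\beta=\prod\theta_I^{\lambda_I}$, which is excluded.

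By Theorem \ref{th:freen} and Lemma \ref{lem:free}, 3), the map $\wh U\to\wh\TC_n$, $u\mapsto u\cdot g$, is therefore injective. It is the transpose of the map
$$\TC_n^\vee\to U^\vee,\qquad w\mapsto\big(u\mapsto w(u\cdot g)\big),$$
which is thus surjective. With (\ref{torsor}), this proves 1).

The coefficients of $\Phi$ are regular functions defined over $\QM$. With our normalization, each number $\zeta/(2\pi i)^k$ is, up to sign, a coefficient of $\Phi_{KZ}$ (\cite{LM2}). So 2) follows from 1) for $\KM=\QM$. \qed

\medskip

\noindent{\sc Proof of Theorem \ref{th:count}.}
By (\ref{torsor}) and density, $w$ is absolute if and only if it vanishes on $\grt\cdot\TC_n$. So the required series is the Hilbert series of $\grt\cdot\TC_n$. The Hilbert series of $\TC_n$ and $\CC_P$ are $\prod_{k=1}^{n-1}(1-kq)^{-1}$ and $(1-q)^{1-n}$. By Theorem \ref{th:freen}, their difference $H(q)$ is the Hilbert series of a free complement of $\CC_P$. If $H_U$ is the Hilbert series of $U$, that of $\grt\cdot\TC_n$ is therefore $(1-1/H_U)H$.

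Since $\grt$ is free on one generator in each odd degree $\geq3$ (\cite{Br,OA,Wi}), we have $1-1/H_U=q^3/(1-q^2)$. This gives the formula. For $n\geq3$, the pole of $H$ closest to the origin is the simple pole $q=1/(n-1)$. The limit of the relative codimension is the value of $q^3/(1-q^2)$ at this point. \qed

\sect{Homology of the double shuffle Lie algebra}

In this section, we define the action appearing in Theorem \ref{th:hom} and prove this theorem. We use the notation of Section 3. So $z=x-y$, and $\pf\subset W_+=Ay$ is the space of primitive elements for $\Delta_*$.

\subs{a}{The action on $\pf$}

For homogeneous $\psi\in\dmr$, define a coderivation of $W$ by $d_\psi(w)=s_\psi(w)-\psi_*w$. It kills $1$, so it preserves $\pf$. For $w\in W_+$, we have $\pi(D_\psi w)=D_\psi w-wR_x(\psi)x$, and therefore
\begin{equation}\label{dpsi}
d_\psi(w)=\pi(D_\psi w)+R_x(\psi)x\,w=D_\psi w+[R_x(\psi)x,w].
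\end{equation}
So $d_\psi$ is also a derivation of $W=U(\pf)$. We will see in (b) that $\psi\mapsto d_\psi$ is a Lie algebra action. By symmetrization, $\pf$ is then a direct summand of the module $W_+$.

\subs{b}{Proof of Theorem \ref{th:hom}}

By the uniqueness in (C), $\chi_{\{\psi,\psi'\}}=D_\psi\chi_{\psi'}-D_{\psi'}\chi_\psi+[\chi_\psi,\chi_{\psi'}]$. So the formula
$$\psi\cdot a=D_\psi(a)+\chi_\psi a$$
makes $A$ into a $\g$-module, which we denote by $M$. The action is by coderivations of $U(\f)$, and $\chi_\psi=0$ implies $[y,\psi]=0$, hence $\psi=0$. By Lemma \ref{lem:MM}, $M$ is free.

The action commutes with left multiplication by $z$ and with right multiplication by $x$. Let $\partial_1,\partial_2$ be the derivations of $A$ taking $(z,x)$ to $(1,0)$ and to $(0,1)$. They kill $[\f,\f]$, so they commute with the action too. These four operators satisfy the relations of a Weyl algebra, and the $\partial_i$ are locally nilpotent. Hence $M=\bigoplus_{a,b\geq0}z^aM_0x^b$, where $M_0=\Ker\partial_1\cap\Ker\partial_2$. So
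$$\bar M=M/(zA+Ax)\simeq M_0$$
is a direct summand of $M$, and is free.

The subspace $\KM\oplus xW_+$ is a complement of $zA+Ax$, and an element $a$ of degree $\geq2$ is congruent to $x\,\pi(L(a))$. By Lemma \ref{lem:ends}, 1), and (\ref{dpsi}), we have in $\bar M$, for $w\in W_+$,
$$\psi\cdot(xw)=x\big(\pi(D_\psi w)+L(\chi_\psi)xw\big)=x\,d_\psi(w),\qquad\psi\cdot1=x\,\pi(R_x(\psi)).$$
So $d$ is an action, and $w\mapsto xw$ identifies $W_+$, with degrees raised by $1$, with the part $\bar M_+$ of positive degree of $\bar M$.

Let $\partial$ be the derivation $x\mapsto1$, $y\mapsto0$. It takes $y_k$ to $(k-1)y_{k-1}$, and one checks on the $y_k$ that it is a coderivation of $W$. Applying $\pi$ to the identity $\partial\psi=0$ gives $\pi(R_x(\psi))=-\partial(\psi_*)$, which lies in $\pf$. Hence $U(\g)_+\cdot1\subset\pf$ under our identification.

Since $\bar M$ is free and its degree $0$ part is $\KM1$, we can write $\bar M=U(\g)\cdot1\oplus M'$, where $1$ is a basis vector and $M'\subset\bar M_+$ is free. Then
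$$\pf=U(\g)_+\cdot1\oplus(\pf\cap M').$$
The second summand is isomorphic to $\pf/(U(\g)_+\cdot1)$, which is a direct summand of $W_+/(U(\g)_+\cdot1)\simeq M'$. So it is free. This proves the first statement.

The second one follows from $H_j(\g,U(\g)_+)=H_{j+1}(\g,\KM)$. For the last one, recall that a positively graded Lie algebra is free if and only if $H_2(\g,\KM)=0$. \qed

\end{document}
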